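\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbR{\mathbb{R}}
\def\bbN{\mathbb{N}}
\def\Loc{\mathsf{Loc}}
\def\Cov{\mathsf{Cov}}
\def\Reg{\mathsf{Reg}}
\def\HK{\mathsf{HK}}
\def\PrL{\mathsf{Pr}^{L}}
\def\PrR{\mathsf{Pr}^{R}}
\def\CC{\mathsf{C}}
\def\EE{\mathsf{E}}
\def\Bas{\mathsf{B}}
\def\AA{\mathfrak{A}}
\def\BB{\mathfrak{B}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\cX{\mathcal{X}}
\def\rc{\mathrm{rc}}
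\def\Map{\mathrm{Map}}
\DeclareMathOperator*{\colim}{colim}
\def\sk{\vspace{2mm}}

\title{Stackification of Haag-Kastler theories\\ and locality of the time-slice axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We treat an open cover as an extra structure on a spacetime and remove it by a right Kan extension along the resulting fibered category. For categories of Haag-Kastler theories this produces a stack, which solves two problems of Benini, Grant-Stuart and Schenkel: their descent improvement is a stack also without relative compactness, and it is the stackification among presentable categories. Both results hold with or without the time-slice axiom, for any presentably symmetric monoidal $\infty$-category of values and for $C^\ast$-algebras. We then prove that the time-slice axiom is a local property of theories which satisfy descent on every region. As a consequence, the operadic form of Fredenhagen's universal algebra inherits the time-slice axiom from any theory on diamonds that satisfies descent.
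\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
A quantum field theory in the sense of Haag and Kastler \cite{HK} assigns algebras of observables to the regions of a spacetime $M$. These theories form a category $\HK(M)$, and a locally covariant theory \cite{BFV} amounts to a compatible choice of one object in each of these categories. One would like to build theories on $M$ from theories on the members of an open cover. Benini, Grant-Stuart and Schenkel \cite{BGS} showed that $M\mapsto \HK(M)$ is not a stack. Their remedy, called {\em descent improvement}, keeps only those theories which are recovered from their restrictions to every cover. They proved that it yields a stack for theories defined on relatively compact regions, and they left two questions open: 1.)~Is the improvement a stack for theories defined on all regions, with or without the time-slice axiom? 2.)~Is it a stackification, in the sense of a universal property? They also asked whether their results extend to the $\infty$-categories needed for gauge theories, and to $C^\ast$-algebras.
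\sk

We answer both questions affirmatively in these wider settings, for spacetime dimension $m\geq 2$. Our construction resembles one of Benini and Schenkel \cite{BS}. They remove a background structure, such as a spin structure, by a right Kan extension along the projection from structured spacetimes to spacetimes, and they show that this extension is a (homotopy) limit over the fibers whenever structures can be pulled back. We take the structure to be an open cover, and the values to be categories of theories instead of algebras of observables. This leads to the diagram
\begin{equation}
\xymatrix@C=4em@R=1.6em{
\Loc \ar[d]_-{s}\ar[dr]^-{H} & \\
\Cov \ar[d]_-{\pi}\ar[r]^-{s_!H} & \PrL\\
\Loc \ar[ur]_-{H^+} &
}
\end{equation}
in which $\Cov$ is the category of spacetimes with a cover, $s_!H$ assigns the category of descent data and $H^+$ is its right Kan extension. The fiberwise formula identifies $H^+$ with the descent improvement. We prove that $H^+$ is a stack (Theorem \ref{theo:stack}), and the universal property then follows from that of the Kan extension. The theories on relatively compact regions turn out to have the same stackification.
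\sk

The second part of the paper concerns the dynamics of glued theories. In \cite{BGS} the time-slice axiom is handled by gluing inside the category of theories that satisfy it, so the glued theory has this property by construction. We ask whether the axiom {\em follows} from its validity in small regions. In general it does not (Example \ref{ex:fake}). We prove that it does for all theories which satisfy descent on every region (Theorem \ref{theo:local}), again for an arbitrary target $\infty$-category. The difficulty is that gluing imposes commutation relations between distant regions, and time evolution has to respect these coherently. As an application, Fredenhagen's universal algebra \cite{Fredenhagen,Lang}, in the operadic form of \cite{BSW}, satisfies the time-slice axiom on all spacetimes whenever the given theory on diamonds satisfies descent and the time-slice axiom (Theorem \ref{theo:universal}). We are not aware of an earlier model-independent result of this kind.
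\sk

Several ingredients are due to others. The gluing of quantum field theories was studied in \cite{AB,BGS}. In the $1$-categorical case \cite{BGS} proves that the gluing functors are fully faithful, and the idea of extending a cover from a relatively compact subset also goes back to that paper. The functor $\HK$, but not its descent theory, was extended to cochain complexes in \cite{BCGS}. Formally, $H^+$ is dual to one step of Grothendieck's plus construction, written as in \cite[Section 6.2.2]{HTT}. It is not automatic that this step, or any iteration of it, gives a stack in $\PrL$. Our propagation argument is modeled on the non-characteristic deformation lemma for sheaves \cite[Proposition 2.7.2]{KS}, see \cite{JS} for sheaves on Lorentzian manifolds. We do not address the further question in \cite{BGS} of whether particular gauge theories satisfy descent.
\sk

Section \ref{sec:setup} introduces the categories of theories. Section \ref{sec:Kan} computes the Kan extension, and Section \ref{sec:stack} shows that it is the stackification. Locality of the time-slice axiom is proven in Section \ref{sec:timeslice} and applied to universal algebras in Section \ref{sec:universal}. The Lorentzian geometry is collected in Appendix \ref{app:geometry}.

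\section{\label{sec:setup}Setup}
Fix $m\geq 2$. Let $\Loc$ be the essentially small category of oriented, time-oriented, globally hyperbolic Lorentzian $m$-manifolds, not necessarily connected. Its morphisms are the isometric embeddings that preserve both orientations and have open, causally convex image. A {\em region} of $M$ is a non-empty causally convex open subset. Regions are again spacetimes, and they form a poset $\Reg(M)\simeq \Loc/M$. An inclusion of regions $U\subseteq V$ is {\em Cauchy} if $U$ contains a Cauchy surface of $V$. A region is {\em stable} if it equals its Cauchy development $D_M(U)$, and it is a {\em diamond} if it is diffeomorphic to $\bbR^m$.
\sk

Let $\CC$ be a presentably symmetric monoidal $\infty$-category with unit $\mathbf{1}$. Examples are the derived $\infty$-category of a field $\bbK$, and all locally presentable closed symmetric monoidal categories, such as $\bbK$-vector spaces.

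\begin{defi}[\cite{BSW}]\label{def:theory}
For $\cX\subseteq\Reg(M)$, let $\cO(\cX)$ be the following operad with set of colors $\cX$. Operations $(U_1,\dots,U_n)\to W$ exist only if all $U_i\subseteq W$. They are the linear orders of $\{1,\dots,n\}$, modulo exchanging adjacent causally disjoint entries, and they compose as in the associative operad. A {\em theory on $\cX$} is an $\cO(\cX)$-algebra in $\CC$. We write $\HK(M)$ for the $\infty$-category of theories on $\Reg(M)$. The full subcategory $\HK^W(M)$ consists of those which satisfy the {\em time-slice axiom}, i.e.\ send Cauchy inclusions to equivalences.
\end{defi}

We use the following facts from \cite[Sections 3.1.3 and 3.2.3]{HA}. Theories on $\cX$ form a presentable $\infty$-category, in which equivalences and sifted colimits are detected regionwise. Every theory is a geometric realization of free theories, and these are given by the usual operadic formula. We write $F_U(x)$ for the free theory on $x\in\CC$ placed at $U$. Its value at $W$ is the tensor algebra $T(x)$ if $U\subseteq W$, and $\mathbf{1}$ otherwise. Restriction from a larger set of regions to $\cX$ has a fully faithful left adjoint, the {\em extension}, with values
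\begin{equation}\label{eqn:extension}
W\longmapsto \colim_{(U_1,\dots,U_n)\to W}\ \AA(U_1)\otimes\cdots\otimes\AA(U_n)~.
\end{equation}
The colimit is over the category of operations into $W$ with all $U_i\in\cX$. By convention, $\AA(\emptyset):=\mathbf{1}$.

\begin{ex}[Ordinary and $C^\ast$-algebraic theories]\label{ex:ordinary}
If $\CC$ is the category of vector spaces, a theory is a functor to unital algebras for which causally disjoint regions have commuting images. We call such theories {\em ordinary}. A {\em representation} of $\AA$ on $\cX$ in an algebra $R$ is a family of morphisms $\AA(U)\to R$, for $U\in\cX$, which is compatible with inclusions and has commuting images for causally disjoint regions. Let $\AA\langle\cX\rangle$ be the universal target of a representation. Then \eqref{eqn:extension} equals $\AA\langle\cX\cap\Reg(W)\rangle$.

The same definitions make sense for unital $C^\ast$-algebras, including the zero algebra. These theories again form locally presentable categories \cite{BGS}, and the extension is given by the universal $C^\ast$-algebra $\AA\langle\cX\cap\Reg(W)\rangle$. Sections \ref{sec:setup}--\ref{sec:stack} apply to $C^\ast$-algebraic theories as well.
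\end{ex}

The map $D_M$ is left adjoint to the inclusion of the stable regions, and it preserves causal disjointness. Hence restriction identifies $\HK^W(M)$ with the theories on the stable regions, cf.\ \cite{BCS}. We treat both cases together by letting
\begin{equation}
(H,\Bas)\ \text{ be either }\ (\HK,\text{all regions})\ \text{ or }\ (\HK^W,\text{stable regions})~.
\end{equation}
Thus $H(M)$ consists of the theories on $\Bas(M)$. By Appendix \ref{app:geometry}, $\Bas(M)$ is a basis of the topology that is closed under non-empty intersections. Its members intersect any region $U$ in members of $\Bas(U)$ or in $\emptyset$. If $U\in\Bas(M)$, then $\Bas(U)=\{V\in\Bas(M):V\subseteq U\}$.

Pullback along $f:M\to N$ has a left adjoint $f_!:H(M)\to H(N)$. We regard $H$ as a functor to the $\infty$-category $\PrL$ of presentable $\infty$-categories and left adjoints. This is equivalent to a functor $\Loc^{\mathrm{op}}\to\PrR$, with right adjoints as morphisms.

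\begin{lem}\label{lem:P}
Let $i:U\to M$ be the inclusion of some $U\in\Bas(M)$. Then $i_!$ is fully faithful and $i^\ast$ preserves colimits. The functor $P_U:=i_!\,i^\ast$ is given by $(P_U\AA)(W)\simeq\AA(W\cap U)$, for $W\in\Bas(M)$.
\end{lem}
\begin{proof}
The functor $i_!$ is the extension from $\Bas(U)$. The indexing category in \eqref{eqn:extension} has the terminal object $(W\cap U)\to W$, unless $W\cap U=\emptyset$, in which case it contains only the nullary operation. This gives the formula.

The functor $i^\ast$ preserves sifted colimits. The value of a free theory at $W$ involves only the generators placed inside $W$, so $i^\ast$ commutes with forming free theories. Hence it preserves finite coproducts of free theories. Resolving by free theories, it preserves all finite coproducts, and thus all colimits.

For $C^\ast$-algebras the formula follows from Example \ref{ex:ordinary}, and $i^\ast$ has a right adjoint, which extends a theory by the zero algebra.
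\end{proof}

\begin{ex}[Relatively compact regions]\label{ex:rc}
Let $\HK^{\rc}(M)$ consist of the theories on the relatively compact regions. Let $\HK^{\rc,W}(M)$ consist of the theories on the Cauchy developments of these regions, which is the model for the time-slice axiom used in \cite{BGS}. We write $H^{\rc}$ for either of them. Extension identifies $H^{\rc}(M)$ with a full subcategory of $H(M)$ that is closed under colimits. These subcategories are preserved by all $f_!$, and $H^\rc(M)$ contains $i_!H(V)$ for every relatively compact $V\in\Bas(M)$.
\end{ex}

\section{\label{sec:Kan}Kan extension}
In this section $H:\Loc\to\PrL$ may be any functor. A {\em sieve} on $M$ is a subset $\cR\subseteq\Reg(M)$ that is closed under passing to subregions. It is {\em covering} if its union is $M$. We set
\begin{equation}
H(\cR):=\colim_{U\in\cR}H(U)\ \in\PrL~.
\end{equation}
Colimits in $\PrL$ are limits along the right adjoints \cite[Section 5.5.3]{HTT}. Hence $H(\cR)$ is the $\infty$-category of compatible families of objects on the members of $\cR$. If $\cR$ is generated by a cover $\{U_i\}$, this is the usual category of \v{C}ech descent data.

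\begin{defi}
The functor $H$ is a {\em stack} if $H(\cR)\to H(M)$ is an equivalence for every covering sieve $\cR$ on every $M$. A morphism $H'\to H$ is a {\em stackification} if $H'$ is a stack and, for every stack $Y$, composition induces an equivalence between the $\infty$-categories of morphisms $Y\to H'$ and $Y\to H$.
\end{defi}

Passing to right adjoints reverses these morphisms. One then obtains the usual universal property of a stackification for functors $\Loc^{\mathrm{op}}\to\PrR$, which is the setting of \cite{BGS}.
\sk

Let $\Cov$ be the category of pairs $(M,\cR)$ with $\cR$ a covering sieve on $M$. Its morphisms $(M,\cR)\to(N,\cS)$ are the $\Loc$-morphisms $f$ with $f(U)\in\cS$ for all $U\in\cR$. The projection $\pi:\Cov\to\Loc$ is a fibered category, the pullback of $\cS$ along $f$ being $\{U:f(U)\in\cS\}$. Its fibers are the posets of covering sieves. It has the fully faithful section $s(M):=(M,\Reg(M))$. Since $s\downarrow(M,\cR)\simeq\cR$, the left Kan extension of $H$ along $s$ is $(s_!H)(M,\cR)=H(\cR)$. We define
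\begin{equation}
H^+:=\mathrm{Ran}_\pi(s_!H):\Loc\longrightarrow\PrL~.
\end{equation}
Restricting the counit $H^+\circ\pi\to s_!H$ along $s$ gives a morphism $\epsilon:H^+\to H$.

\begin{propo}\label{prop:Kan}
\begin{itemize}
\item[a)] $H^+(M)\simeq\lim_{\cR}H(\cR)$, where $\cR$ runs over the covering sieves on $M$. The map $\epsilon$ is the projection to the term of the maximal sieve.
\item[b)] If $H^+$ is a stack, then $\epsilon$ is a stackification.
\end{itemize}
\end{propo}
\begin{proof}
a) We follow \cite[proof of Theorem 5.3]{BS}. Let $\iota:\pi^{-1}(M)\to M\downarrow\pi$ be the inclusion. For an object $(S,h:M\to\pi(S))$ of $M\downarrow\pi$, the cartesian lift $h^\ast S\to S$ is terminal in $\iota\downarrow(S,h)$. So $\iota$ is initial by \cite[Theorem 4.1.3.1]{HTT}, and the limit that computes the Kan extension may be taken over $\pi^{-1}(M)$.

b) A functor $Y$ is a stack precisely if $Y\circ\pi$ is the left Kan extension of its restriction $Y$ along $s$. In this case
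\begin{equation}
\Map(Y,H^+)\simeq\Map(Y\circ\pi,s_!H)\simeq\Map(Y,(s_!H)\circ s)\simeq\Map(Y,H)~,
\end{equation}
and the composite is induced by $\epsilon$. To include non-invertible transformations between morphisms, apply this to $\mathrm{PSh}(K)\otimes Y$ for all small $\infty$-categories $K$. These functors are stacks because the tensor product of $\PrL$ preserves colimits.
\end{proof}

\section{\label{sec:stack}Stack property}
The following lemma will be used twice, first for $H$ and then for $H^+$.

\begin{lem}\label{lem:gluing}
Let $\EE$ be a presentable $\infty$-category. Let $\EE_U\subseteq\EE$, for $U\in\Bas(M)$, be an increasing family of presentable full subcategories that are closed under colimits, and let $\EE_\emptyset$ consist of the initial objects. Suppose that the coreflectors $P_U$ onto $\EE_U$ preserve colimits and satisfy $P_U(\EE_V)\subseteq\EE_{U\cap V}$. Then the following hold for all downward closed $\cR,\cS\subseteq\Bas(M)$.
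\begin{itemize}
\item[a)] The functor $\colim_{U\in\cR}\EE_U\to\EE$ from the colimit in $\PrL$ is fully faithful. Its image $\EE_\cR$ is generated under colimits by the $\EE_U$ with $U\in\cR$. The coreflector onto $\EE_\cR$ is $P_\cR=\colim_{U\in\cR}P_U$, and it preserves colimits.
\item[b)] $P_\cR(\EE_\cS)\subseteq\EE_{\cR\cap\cS}$ and $P_\cR P_\cS\simeq P_{\cR\cap\cS}$.
\end{itemize}
\end{lem}
\begin{proof}
a) The colimit consists of the diagrams $a:\cR\to\EE$ with $a_U\in\EE_U$ such that $a_V\to a_U$ exhibits $a_V$ as $P_Va_U$ whenever $V\subseteq U$. The functor to $\EE$ is $a\mapsto\colim a$, and its right adjoint is $b\mapsto(P_Ub)_U$.

Fix $V\in\cR$. Since $P_Va_U$ lies in $\EE_{U\cap V}$, it is equivalent to $a_{U\cap V}$, or initial if $U\cap V=\emptyset$. Hence $U\mapsto P_Va_U$ is left Kan extended from the subposet $\{U\subseteq V\}$, which has the largest element $V$. Therefore
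\begin{equation}
P_V(\colim a)\simeq\colim_U P_Va_U\simeq a_V~,
\end{equation}
so the unit is an equivalence. The other claims follow from the formulas for the two adjoints.

b) The inclusion holds on the generating subcategories $\EE_V$, $V\in\cS$, and $P_\cR$ preserves colimits. Thus $P_\cR P_\cS b$ lies in $\EE_{\cR\cap\cS}$. Its map to $b$ induces equivalences on mapping spaces out of objects of $\EE_{\cR\cap\cS}$, which proves the second claim.
\end{proof}

Let $H$ be $\HK$ or $\HK^W$ again. By Lemma \ref{lem:P}, the hypotheses hold for $\EE=H(M)$ and $\EE_U=i_!H(U)$. We keep this notation from now on.

The objects of $\EE_\cR$ are precisely the extensions of theories on $\cR$. Indeed, the extensions are closed under colimits and include all $\EE_U$ with $U\in\cR$. Conversely, $P_\cR\AA\to\AA$ is an equivalence on every member of $\cR$ by item b), so it is an equivalence if $\AA$ is an extension.
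\sk

Call a covering sieve $\cR$ {\em adapted} if it is generated by $\cR\cap\Bas(M)$. This subposet is then final in $\cR$, because the members containing a given region form a non-empty set that is closed under intersections. We therefore identify adapted sieves with the downward closed subsets of $\Bas(M)$ that cover $M$, and $H(\cR)\simeq\EE_\cR$. Since $\Bas(M)$ is a basis, each covering sieve contains a largest adapted one. Hence the limit in Proposition \ref{prop:Kan} may be taken over adapted sieves. Limits in $\PrL$ are computed on underlying $\infty$-categories, so $\epsilon$ identifies
\begin{equation}\label{eqn:intersection}
H^+(M)=\bigcap_{\cR\text{ adapted}}\EE_\cR\ \subseteq\ H(M)~.
\end{equation}
The functor $H^+(f)$ is the restriction of $f_!$. Thus $H^+(M)$ consists of the theories that are recovered by gluing from every cover by regions, respectively by stable regions. In the $1$-categorical case, $H^+$ is the descent improvement of \cite{BGS}.

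For $U\in\Bas(M)$ we put
\begin{equation}
U^\flat:=\{V\in\Bas(M):\overline{V}\subseteq U\}~,\qquad Q_U:=P_{U^\flat}~,
\end{equation}
with closures taken in $M$. The set $U^\flat$ covers $U$, and $U^\flat\cap V^\flat=(U\cap V)^\flat$.

\begin{theo}\label{theo:stack}
Let $H$ be $\HK$ or $\HK^W$, with values in $\CC$ or in $C^\ast$-algebras. Then $H^+$ is a stack and $\epsilon:H^+\to H$ is a stackification. For $U\in\Bas(M)$, the restriction functor $H^+(M)\to H^+(U)$ is given by $Q_U$.
\end{theo}
\begin{proof}
We regard each $H^+(U)$, for $U\in\Bas(M)$, as a full subcategory of $\EE$. It is presentable, closed under colimits and contained in $H^+(M)$. By \eqref{eqn:intersection}, it is also contained in $\EE_{U^\flat}$.
\sk

{\em Step 1: If $\AA\in H^+(M)$ and $V\in U^\flat$, then $P_V\AA\in H^+(U)$.} Let $\cR\subseteq\Bas(U)$ be downward closed and cover $U$. Every point outside $U$ lies outside $\overline V$. Hence
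\begin{equation}
\cR':=\cR\cup\{W\in\Bas(M):W\cap V=\emptyset\}
\end{equation}
covers $M$, and so $\AA\in\EE_{\cR'}$. Lemma \ref{lem:gluing} b) gives $P_V\AA\in\EE_{\cR'\cap\Bas(V)}\subseteq\EE_\cR$. As $\cR$ was arbitrary, the claim follows.
\sk

{\em Step 2: Adapted sieves.} By Step 1, $Q_U$ maps $H^+(M)$ into $H^+(U)$. Since $H^+(U)\subseteq\EE_{U^\flat}$, it is the coreflector onto $H^+(U)$. It preserves colimits. For $\AA\in H^+(V)$ we have
\begin{equation}
Q_U\AA\simeq Q_UQ_V\AA\simeq Q_{U\cap V}\AA\in H^+(U\cap V)~,
\end{equation}
which is to be read as the initial object if $U\cap V=\emptyset$. So Lemma \ref{lem:gluing} applies to the subcategories $H^+(U)\subseteq H^+(M)$. It shows that $H^+(\cR)\to H^+(M)$ is fully faithful for adapted $\cR$, with image generated by the $H^+(U)$, $U\in\cR$.

The set $\cR^\flat:=\bigcup_{U\in\cR}U^\flat$ covers $M$. Hence each $\AA\in H^+(M)$ is the colimit of the $P_V\AA$ with $V\in\cR^\flat$. These objects lie in the image by Step 1, so the functor is an equivalence.
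\sk

{\em Step 3: Arbitrary sieves.} Let $\cR$ be a covering sieve and $\cR'\subseteq\cR$ an adapted one, viewed as a sieve. For every $U\in\cR$, the sieve $\cR'\cap\Reg(U)$ is adapted on $U$. By Step 2, the restriction of $H^+$ to $\cR$ is left Kan extended from $\cR'$. Hence $H^+(\cR)\simeq H^+(\cR')\simeq H^+(M)$. So $H^+$ is a stack, and Proposition \ref{prop:Kan} b) completes the proof.
\end{proof}

\begin{cor}\label{cor:rc}
The morphism $\epsilon$ factors through $H^{\rc}$, and $H^+\to H^{\rc}$ is a stackification. In the $1$-categorical case, extension identifies the relatively compact stacks of \cite{BGS} with $H^+$.
\end{cor}
\begin{proof}
If $Y$ is a stack, then $Y(M)$ is generated under colimits by the images of the $Y(V)$ with $V\in\Bas(M)$ relatively compact. By Example \ref{ex:rc}, every morphism $Y\to H$ therefore lands in $H^{\rc}$. This proves the first statement.

The improvement of $H^{\rc}(M)$ is the intersection of the images of the fully faithful gluing functors $H^\rc(\cR)\to H^\rc(M)$, for adapted $\cR$ \cite{BGS}. Each image is contained in $\EE_\cR$. It contains $\EE_\cS$, where $\cS$ consists of the $V\in\Bas(M)$ that are relatively compact in a member of $\cR$. Since $\cS$ covers $M$, the intersection equals \eqref{eqn:intersection}.
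\end{proof}

\begin{ex}\label{ex:boundary}
One cannot replace $Q_U$ by the plain restriction of theories. Let $p_n\in U\in\Bas(M)$ converge to a point $p\notin U$. Define an ordinary theory by $\AA(W)=\bbK[x]$ if $W\in\Bas(M)$ contains almost all $p_n$, and $\AA(W)=\bbK$ otherwise. It is the filtered colimit of the $F_W(\bbK)$ over the $W$ of the first kind. These may be taken inside any neighborhood of $p$, so $\AA\in H^+(M)$. However, $\AA(U)=\bbK[x]$ while $Q_U\AA$ is initial, hence $\AA|_U\notin H^+(U)$. The reason is that $U^\flat$ is not the pullback of a covering sieve on $M$. This is analogous to the failure of flabbiness in \cite[Section 4]{BS}.
\end{ex}

\begin{rem}
The proof of Theorem \ref{theo:stack} uses only Lemma \ref{lem:P}, regularity of the topology and the listed properties of $\Bas$. It applies unchanged to prefactorization algebras on the non-empty open subsets of manifolds, which may carry a Riemannian or complex structure. Their descent improvement is therefore also a stack, as suggested in the introduction of \cite{BGS}.
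\end{rem}

\section{\label{sec:timeslice}Time-slice axiom}
We now take $H=\HK$. The following condition excludes the boundary effects of Example \ref{ex:boundary}.

\begin{defi}
A theory $\AA\in\HK(M)$ satisfies {\em hereditary descent} if $\AA|_U\in\HK^+(U)$ for every region $U$. Equivalently, $P_\cR\AA\to P_U\AA$ is an equivalence for every covering sieve $\cR$ on every region $U$.
\end{defi}

We shall enlarge a neighborhood of a Cauchy surface in small steps. Let $V$ be an open past set of a spacetime $N$, so $J^-(V)=V$, and assume that $V$ contains a Cauchy surface. A {\em bump} on $V$ is a diamond $B\subseteq N$ with the following properties:
\begin{itemize}
\item[(i)] $B\not\subseteq V$, and $V\cup B$ is a past set;
\item[(ii)] for every compact $K\subseteq V$, including $K=\emptyset$, the set $B_K:=B\setminus J(K)$ is empty or the inclusion $V\cap B_K\subseteq B_K$ is Cauchy.
\end{itemize}
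Here $J(K)=J^+(K)\cup J^-(K)$. We use the same name for the time-reversed notion. If $V\neq N$, then every covering sieve on $N$ contains a bump on $V$ (Lemma \ref{lem:bump}).

\begin{lem}\label{lem:continuation}
Let $\AA\in\HK(M)$ satisfy hereditary descent and let $\cS$ be a covering sieve on $M$. Suppose that $\AA(V)\to\AA(V\cup B)$ is an equivalence for all bumps $B\in\cS$, in all regions $N$ and for both time-orientations. Then $\AA$ sends all Cauchy inclusions to equivalences. For ordinary and $C^\ast$-algebraic theories, the same holds with surjections in place of equivalences.
\end{lem}
\begin{proof}
Let $U\subseteq N$ be Cauchy and put $V:=J_N^-(U)$. Then $U$ is a future set of $V$, by causal convexity, and $U\subseteq V$ is Cauchy. By time reversal it suffices to treat the inclusion $V\subseteq N$.

Consider the open past sets $V'\supseteq V$ of $N$ for which $\AA(V)\to\AA(V')$ is an equivalence, respectively a surjection. For a chain $(V_\alpha)$ of such sets, descent for the sieve it generates gives $\AA(\bigcup V_\alpha)\simeq\colim\AA(V_\alpha)$. So the union is again such a set. (For $C^\ast$-algebras, recall that $\ast$-homomorphisms have closed range.) By Zorn's lemma there is a maximal $V'$. If $V'\neq N$, a bump on $V'$ that belongs to $\cS$ contradicts maximality.
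\end{proof}

To analyze a single bump we need some control over colimits of theories, which are not computed regionwise. The next lemma describes the effect of adding one generator.

\begin{lem}\label{lem:generator}
Let $A$ be a relatively compact region of $N$, let $x\in\CC$ and $\BB\in\HK(N)$, and put $\BB':=\BB\sqcup F_A(x)$. Let $W$ be a region and $W':=W\setminus J(\overline A)$. If $A\not\subseteq W$, then $\BB(W)\simeq\BB'(W)$. If $A\subseteq W$, there is an equivalence of associative algebras
\begin{equation}\label{eqn:amalgam}
\BB(W)\sqcup_{\BB(W')}\big(\BB(W')\otimes T(x)\big)\stackrel{\simeq}{\longrightarrow}\BB'(W)~,
\end{equation}
natural in $\BB$, where the pushout is taken in associative algebras in $\CC$.
\end{lem}
\begin{proof}
If $A\not\subseteq W$, then $F_A(x)|_W$ is initial and the claim follows from Lemma \ref{lem:P}. Assume $A\subseteq W$.

The operad $\cO(\Reg(N))$ is the ordinary Boardman-Vogt tensor product of the associative operad with the operad of causally disjoint tuples \cite{BPSW}. In particular, every theory determines an algebra over the latter operad with values in associative algebras. This provides an algebra morphism $\BB'(W')\otimes\BB'(A)\to\BB'(W)$ that extends the two structure maps. It defines the map \eqref{eqn:amalgam}.
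\sk

{\em Reduction to spaces.} Both sides preserve sifted colimits in $\BB$. So we may assume that $\BB$ is free on a family $(y_U)_{U\in\Reg(N)}$. The map \eqref{eqn:amalgam} is compatible with colimit preserving symmetric monoidal functors between targets.

Let $G$ be the free symmetric monoidal groupoid on the symbols $y_U$ and $x$. Our data in $\CC$ are the image of these symbols under such a functor $\mathrm{PSh}(G)\to\CC$, where $\mathrm{PSh}(G)$ carries the Day convolution \cite[Section 4.8.1]{HA}. The colimit functor from $\mathrm{PSh}(G)$ to spaces is also of this kind. It is conservative, because $\mathrm{PSh}(G)$ is the $\infty$-category of spaces over $G$, and it sends each symbol to a point. It thus suffices to treat the case where $\CC$ is spaces and $x$ and all $y_U$ are points.
\sk

{\em The case of spaces.} No region is causally disjoint from itself, so the symmetric groups act freely in the formula for a free theory. Hence $R:=\BB(W)$ is discrete. It is the monoid generated by the letters $y_U$, $U\subseteq W$, subject to commutativity of letters with causally disjoint regions. Likewise, $R':=\BB(W')$ is the monoid of this kind on the letters with $U\subseteq W'$. The monoid $\BB'(W)$ has one further letter $x$, which commutes with $y_U$ precisely if $U\subseteq W'$. Comparing presentations shows that $\BB'(W)$ is the pushout of $R\leftarrow R'\to R'\times\bbN$ in ordinary monoids. Since $\pi_0$ preserves pushouts, it remains to show that the homotopy pushout is discrete.

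We use that algebras under $R$ are algebras in $R$-bimodules, with free algebras given by tensor algebras \cite[Sections 3.4.1, 4.1.1 and 4.4.1]{HA}. The monoid $R'\times\bbN$ is the free algebra under $R'$ on the bimodule $R'$. So the homotopy pushout is the free algebra under $R$ on the induced bimodule $R\otimes_{R'}R$. Its underlying space is
\begin{equation}\label{eqn:bar}
\coprod_{k\geq 0}\ \underbrace{R\otimes_{R'}R\otimes_{R'}\cdots\otimes_{R'}R}_{k+1\text{ factors}}~,
\end{equation}
where $\otimes_{R'}$ denotes the two-sided bar construction.

Now $R$ is free as a right $R'$-set, by a standard property of partially commutative monoids \cite{CF}. To see this, note that an element of $R$ is determined by the labeled poset of the occurrences of its letters, ordered by the relative positions of non-commuting letters. This poset has a largest upward closed subset whose letters all belong to $R'$. Splitting it off gives a unique factorization $uv$, where $v\in R'$ and no maximal letter of $u$ belongs to $R'$. These elements $u$ form a basis. By induction on $k$, the space \eqref{eqn:bar} is discrete.
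\end{proof}

Let $V\subseteq N$ be open, and let $\cK$ be the sieve of regions whose closure is a compact subset of $V$. Call a morphism in $\HK(N)$ a {\em $V$-equivalence} if it is an equivalence on $N\setminus J(K)$ for every compact $K\subseteq V$. Taking $K=\emptyset$, it is then an equivalence on $N$.

\begin{propo}\label{prop:pushout}
Let $\mathfrak{X}\leftarrow\mathfrak{E}\to\mathfrak{Y}$ be a diagram in $\HK(N)$ with $\mathfrak{X},\mathfrak{E}\in\EE_\cK$. If $\mathfrak{E}\to\mathfrak{Y}$ is a $V$-equivalence, then so is $\mathfrak{X}\to\mathfrak{X}\sqcup_{\mathfrak{E}}\mathfrak{Y}$.
\end{propo}
\begin{proof}
Consider the class of theories $\mathfrak{X}$ for which $\mathfrak{X}\sqcup-$ preserves $V$-equivalences. If $W=N\setminus J(K)$ and $A\in\cK$, then $W\setminus J(\overline A)=N\setminus J(K\cup\overline A)$ is of the same form. So the class contains all $F_A(x)$ with $A\in\cK$, by Lemma \ref{lem:generator}. It is closed under finite coproducts. It is also closed under sifted colimits, since these are computed regionwise. Hence it is closed under all colimits and contains $\EE_\cK$.

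The map $\mathfrak{X}\simeq\mathfrak{X}\sqcup_{\mathfrak{E}}\mathfrak{E}\to\mathfrak{X}\sqcup_{\mathfrak{E}}\mathfrak{Y}$ is the geometric realization of the maps of bar constructions
\begin{equation}
\mathfrak{X}\sqcup\mathfrak{E}^{\sqcup n}\sqcup\mathfrak{E}\longrightarrow\mathfrak{X}\sqcup\mathfrak{E}^{\sqcup n}\sqcup\mathfrak{Y}~,\qquad n\geq 0~.
\end{equation}
Each of these is a $V$-equivalence, and realizations are computed regionwise.
\end{proof}

\begin{theo}\label{theo:local}
Let $\AA\in\HK(M)$ take values in $\CC$ and satisfy hereditary descent. If $M$ is covered by regions on which $\AA$ satisfies the time-slice axiom, then $\AA$ satisfies the time-slice axiom.
\end{theo}
\begin{proof}
Let $\cS$ be the sieve generated by the cover, and let $B\in\cS$ be a bump on $V$. We work in the spacetime $N:=V\cup B$. Descent for the sieve $\Reg(V)\cup\Reg(B)$ gives
\begin{equation}
\AA|_N\simeq P_V\AA\sqcup_{P_{V\cap B}\AA}P_B\AA~.
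\end{equation}
The sieve $\cK$ covers $V$, and $\cK\cap\Reg(B)$ covers $V\cap B$. By hereditary descent, $P_V\AA$ and $P_{V\cap B}\AA$ therefore lie in $\EE_\cK$.

By Lemma \ref{lem:P}, the value of $P_{V\cap B}\AA\to P_B\AA$ on $N\setminus J(K)$ is $\AA(V\cap B_K)\to\AA(B_K)$. This is an equivalence, by property (ii) of a bump and because $B\in\cS$. Proposition \ref{prop:pushout} now shows that $P_V\AA\to\AA|_N$ is a $V$-equivalence. Its value on $N$ is $\AA(V)\to\AA(V\cup B)$. Lemma \ref{lem:continuation} finishes the proof.
\end{proof}

For ordinary and $C^\ast$-algebraic theories a weaker local hypothesis suffices.

\begin{theo}\label{theo:diamonds}
Let $\AA\in\HK(M)$ be an ordinary or $C^\ast$-algebraic theory satisfying hereditary descent, and let $\cS$ be a covering sieve. If $\AA$ sends Cauchy inclusions between diamonds in $\cS$ to isomorphisms, then $\AA$ satisfies the time-slice axiom.
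\end{theo}
\begin{proof}
Let $B\in\cS$ be a bump on $V$. The inclusion $V\cap B\subseteq B$ is Cauchy, so $V\cap B$ is a diamond too and $\AA(V\cap B)\cong\AA(B)$. By descent, $\AA(V\cup B)$ is generated by the images of $\AA(V)$ and $\AA(B)$. Hence $\iota:\AA(V)\to\AA(V\cup B)$ is surjective. By Lemma \ref{lem:continuation}, all Cauchy inclusions induce surjections.

We define a representation of $\AA$ in $\AA(V)$ on the covering sieve $\cK\cup\Reg(B)$ of $V\cup B$. On $\cK$ we use the structure maps. On $\Reg(B)$ we use $\psi:\AA(B)\cong\AA(V\cap B)\to\AA(V)$. The two prescriptions agree on the overlap and are compatible with inclusions.

Commutativity has to be checked only for causally disjoint $A\in\cK$ and $U\subseteq B$. In this case $U\subseteq B_K$ with $K=\overline A$. As $\AA(V\cap B_K)\to\AA(B_K)$ is surjective, $\psi$ maps the image of $\AA(U)$ into the image of $\AA(V\cap B_K)$. The latter commutes with the image of $\AA(A)$ in $\AA(V)$.

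By descent we obtain a morphism $r:\AA(V\cup B)\to\AA(V)$. We have $r\circ\iota=\mathrm{id}$, because $\AA(V)$ is generated by the $\AA(A)$ with $A\in\cK$. So $\iota$ is an isomorphism, and Lemma \ref{lem:continuation} applies again.
\end{proof}

\begin{cor}\label{cor:stacks}
Let $\cR$ be a covering sieve on $M$ and let $\AA\in\EE_\cR$. If $\AA|_U$ satisfies hereditary descent for all $U\in\cR$, then so does $\AA$. If all $\AA|_U$ satisfy the time-slice axiom in addition, then so does $\AA$. Hence the theories with hereditary descent, with or without the time-slice axiom, form a stack under the plain restriction functors.
\end{cor}
\begin{proof}
Let $\cS$ be a covering sieve on a region $V$. We have $\AA\simeq\colim_{U\in\cR}P_U\AA$. So $P_\cS\AA\to P_V\AA$ is the colimit of the maps $P_{\cS\cap\Reg(U)}\AA\to P_{V\cap U}\AA$, which are equivalences by hypothesis. The second claim is Theorem \ref{theo:local}, or Theorem \ref{theo:diamonds} for $C^\ast$-algebras. For the last claim, note that every theory with hereditary descent lies in $\EE_\cR$, and that restriction identifies $\EE_\cR$ with $\HK(\cR)$.
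\end{proof}

\begin{ex}\label{ex:fake}
The descent hypothesis cannot be dropped. Let $M$ be Minkowski spacetime and $p\in M$. Put $\AA(W)=\bbK[x]$ if $p\in D_M(W)$, and $\AA(W)=\bbK$ otherwise. This ordinary theory satisfies the time-slice axiom. Let $\cR$ be generated by the stable regions of Euclidean diameter less than $1$. Then $P_\cR\AA$ agrees with $\AA$ on $\cR$, and $(P_\cR\AA)(M)$ surjects onto $\bbK[x]$. But $(P_\cR\AA)(W)=\bbK$ for a time slab $W$ at distance more than $1$ from $p$. So the glued theory $P_\cR\AA$ violates the time-slice axiom.

On stable regions, $\AA$ is the filtered colimit of the $F_W(\bbK)$ with $p\in W$. Thus $\AA\in(\HK^W)^+(M)$, although $\AA\notin\HK^+(M)$. Descent inside $\HK^W$ therefore does not imply descent in $\HK$.
\end{ex}

\section{\label{sec:universal}Universal algebras}
Let $\mathsf{L}\subseteq\Loc$ be a full subcategory. A {\em locally covariant theory} on $\mathsf{L}$ is an algebra over the operad defined as in Definition \ref{def:theory}, with tuples of $\mathsf{L}$-morphisms in place of inclusions \cite{BSW}. Restriction from $\Loc$ to $\mathsf{L}$ has a fully faithful left adjoint $j_!$, given by the analog of \eqref{eqn:extension}.

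Suppose first that $\mathsf{L}$ contains every spacetime that embeds into one of its objects. We say that a theory on $\mathsf{L}$ {\em satisfies descent} if its restriction to each $M\in\mathsf{L}$ lies in $\HK^+(M)$. Since regions are spacetimes, this descent is automatically hereditary. An example on $\Loc$ is the Klein-Gordon field, which is the extension of its values on relatively compact regions and satisfies descent there by \cite{BGS}.

\begin{theo}\label{theo:extension}
Suppose in addition that every spacetime is covered by regions that belong to $\mathsf{L}$. Then $j_!$ is an equivalence between the $\CC$-valued theories with descent on $\mathsf{L}$ and those on $\Loc$. A theory $\AA$ with descent on $\mathsf{L}$ satisfies the time-slice axiom if and only if $j_!\AA$ does.
\end{theo}
\begin{proof}
For $M\in\Loc$, let $\cR_M$ be the covering sieve of regions in $\mathsf{L}$. Replacing embeddings by their images identifies the indexing categories in the formula for $j_!$ with those in \eqref{eqn:extension}. So $(j_!\AA)|_M$ is an extension from $\cR_M$, and it lies in $\EE_{\cR_M}$. By Corollary \ref{cor:stacks}, it inherits descent and the time-slice axiom from $\AA$.

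Conversely, let $\BB$ satisfy descent on $\Loc$. On $M$, the counit $j_!(\BB|_{\mathsf{L}})\to\BB$ is a morphism in $\EE_{\cR_M}$ that is an equivalence on $\cR_M$. Hence it is an equivalence. Both properties clearly pass to restrictions.
\end{proof}

For instance, $\mathsf{L}$ may consist of the spacetimes in which all timelike curves are shorter than a given $\ell>0$. A theory with descent is thus determined by its behavior during arbitrarily short times, and the time-slice axiom can be checked there.
\sk

The classical choice for $\mathsf{L}$ is the category $\Loc_\diamond$ of spacetimes diffeomorphic to $\bbR^m$, which is not closed under passing to regions. Let $\AA$ be an ordinary or $C^\ast$-algebraic theory on $\Loc_\diamond$, and let $\Reg_\diamond(M)$ be the set of diamonds in $M$. Then
\begin{equation}
(j_!\AA)(M)=\AA\langle\Reg_\diamond(M)\rangle
\end{equation}
is Fredenhagen's universal algebra, with causality imposed as in \cite{BSW}. We say that $\AA$ {\em satisfies descent} if $\AA\langle\cR\cap\Reg_\diamond(M)\rangle\to\AA(M)$ is an isomorphism for all $M\in\Loc_\diamond$ and all covering sieves $\cR$ on $M$.

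\begin{theo}\label{theo:universal}
Let $\AA$ be an ordinary or $C^\ast$-algebraic theory on $\Loc_\diamond$ that satisfies descent and the time-slice axiom. Then the universal algebra $j_!\AA$ satisfies descent and the time-slice axiom on $\Loc$.
\end{theo}
\begin{proof}
Put $\BB:=j_!\AA$. For descent we must show that $\BB\langle\cR\rangle\cong\BB(M)$ for all $M$ and all covering sieves $\cR$ on $M$. Let $\varphi$ be a representation of $\BB$ on $\cR$ in an algebra $R$.

For each diamond $O\subseteq M$, descent for $\AA$ gives a unique morphism $\varphi_O:\AA(O)\to R$ that agrees with $\varphi$ on the diamonds in $\cR\cap\Reg(O)$. The algebras of these diamonds generate $\AA(O)$. Hence the $\varphi_O$ are compatible with inclusions and have commuting images for causally disjoint diamonds. They define a morphism $\BB(M)\to R$. It restricts to $\varphi$ on each $U\in\cR$, because $\BB(U)$ is generated by the diamonds in $U$. It is the only such morphism, because $\BB(M)$ is generated by the diamonds in $\cR$.

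So every restriction $\BB|_M$ satisfies hereditary descent. It agrees with $\AA$ on diamonds, and Theorem \ref{theo:diamonds} gives the time-slice axiom.
\end{proof}

\appendix

\section{\label{app:geometry}Lorentzian geometry}
We use the following standard facts about a globally hyperbolic spacetime $M$, see \cite[Chapter 14]{ONeill}, \cite[Appendix A.5]{BGP}, \cite{BernalSanchez} and \cite[Appendix B]{BGS}.
\begin{itemize}
\item The causal relation is closed, and $J^\pm(K)$ is closed for compact $K$. The set $J^-(q)\cap J^+(\Sigma)$ is compact for every Cauchy surface $\Sigma$. A causal curve that stays in a compact set has endpoints. There is a smooth time function whose level sets are acausal spacelike Cauchy surfaces.
\item Regions form a basis of the topology. For compact $K$, the set $M\setminus J(K)$ is a region or empty. A region is causally disjoint from a relatively compact region $A$ if and only if it avoids $J(\overline A)$.
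\item An inclusion of regions $U\subseteq N$ is Cauchy if and only if $U$ meets every inextendible causal curve in $N$. In this case $U$ and $N$ share a smooth spacelike Cauchy surface, so they are diffeomorphic.
\item For a region $U$, the set $D_M(U)$ is a stable region and $U\subseteq D_M(U)$ is Cauchy. The map $D_M$ preserves causal disjointness and sends Cauchy inclusions to identities. For regions $V\subseteq U$ one has $D_U(V)=D_M(V)\cap U$.
\end{itemize}
The last item gives the properties of stable regions used in Section \ref{sec:setup}, except for the following one. This is the only place where $m\geq 2$ is needed.

\begin{lem}
The stable regions form a basis of the topology of $M$.
\end{lem}
\begin{proof}
Let $O$ be a relatively compact open neighborhood of $p$, and let $\Sigma\ni p$ be an acausal spacelike Cauchy surface. Choose open sets $S_n\subseteq\Sigma\cap O$ of $\Sigma$ shrinking to $p$. Each $D_M(S_n)$ is a stable region.

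Suppose that none of them is contained in $O$. Following a timelike curve towards $S_n$, we find points $x_n\in D_M(S_n)\cap\partial O$. After passing to a subsequence and possibly reversing time, $x_n\in J^+(S_n)$ and $x_n\to x\in J^+(p)\setminus\{p\}$. By acausality, $x\in I^+(\Sigma)$. The non-empty open subset $I^-(x)\cap\Sigma$ of $\Sigma$ contains a point $y\neq p$, since $m\geq2$. For large $n$ we have $y\in I^-(x_n)$ and $y\notin S_n$. This contradicts $x_n\in D_M(S_n)$.
\end{proof}

\begin{lem}\label{lem:bump}
Let $V\neq N$ be an open past set of $N$ that contains a Cauchy surface $\Sigma$. Then every covering sieve $\cS$ on $N$ contains a bump on $V$.
\end{lem}
\begin{proof}
The closed set $C:=N\setminus V$ lies in $J^+(\Sigma)$, so all sets $J^-(q)\cap C$ are compact. Minimizing a time function on a non-empty one gives a point $p$ with $J^-(p)\cap C=\{p\}$. Choose $O\in\cS$ which contains $p$ and lies in a convex normal neighborhood, and choose $q'\in O\cap I^-(p)$. As $q$ decreases to $p$ along a timelike curve, the compact sets $J^-(q)\cap C$ decrease to $\{p\}$. So there is $q\in O\cap I^+(p)$ with
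\begin{equation}\label{eqn:small}
J^-(q)\cap C\subseteq I^+(q')~.
\end{equation}
Put $B:=I^+(q')\cap I^-(q)\subseteq O$. Then $p\in B\in\cS$, and $V\cup B=V\cup I^-(q)$ is a past set. This is property (i).

The preimage of $B$ under $\exp_{q'}$, taken in the convex neighborhood, is an open subset of the future timelike cone. It meets each ray in a non-empty initial interval. It is therefore diffeomorphic to the product of $\bbR$ with the unit hyperboloid, so $B$ is a diamond.

For property (ii), let $K\subseteq V$ be compact and suppose that an inextendible causal curve $\gamma$ in $B_K$ avoids $V$. Then $\gamma$ stays in the compact set $J^-(q)\cap C$, so it has a past endpoint $r$ in this set. We have $r\in I^+(q')$ by \eqref{eqn:small}. Since $r$ lies in the causal past of $\gamma$, we also have $r\in I^-(q)$ and $r\notin J^+(K)$. Finally, $r\notin J^-(K)$ because $J^-(K)\subseteq V$. Thus $r\in B_K$, which contradicts the inextendibility of $\gamma$.
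\end{proof}

\end{document}
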